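# Clark measures of rational inner functions by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Bergqvist, Bickel, Cima and Sola determined the Clark measures of all rational inner functions on the bidisk. We give a short self-contained proof of their structure theorem. It consists of one partial fraction expansion, applied once in each variable, and treats generic and exceptional parameters together. Iterating the expansion gives a formula in every dimension. We also give a direct proof of their theorem relating the weights to contact order.

## 1. The theorem and its earlier proofs

Let $\mu$ be normalized arc length on the unit circle $\mathbb T$, and let $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for $z\in\mathbb D$. For holomorphic $\phi:\mathbb D^d\to\mathbb D$ and $\alpha\in\mathbb T$, put
$$u=\operatorname{Re}\frac{\alpha+\phi}{\alpha-\phi}=\frac{1-|\phi|^2}{|\alpha-\phi|^2}.$$
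The *Clark measure* $\sigma_\alpha$ is the unique positive measure on $\mathbb T^d$ with
$$u(z)=\int_{\mathbb T^d}P_{z_1}(\zeta_1)\cdots P_{z_d}(\zeta_d)\,d\sigma_\alpha(\zeta).$$
The *level set* $\mathcal C_\alpha$ is the closure of the set of points of $\mathbb T^d$ at which $\phi$ has radial limit $\alpha$.

A *rational inner function* (RIF) of degree $(n_1,\dots,n_d)$ is a map $\phi=q/p:\mathbb D^d\to\mathbb D$, where $p$ and $q$ are coprime polynomials, $p$ has no zeros in $\mathbb D^d$, and
$$q=\tilde p:=z_1^{n_1}\cdots z_d^{n_d}\,\overline{p(1/\bar z_1,\dots,1/\bar z_d)}.$$
We allow $n_k$ to exceed the degree of $p$ in $z_k$, so monomial factors are included. On $\mathbb T^d$ we have $|q|=|p|$. The zeros of $p$ there are the *singularities* of $\phi$.

The following statement combines Lemmas 2.5 and 3.6 and Theorems 3.3 and 3.8 of [ABBCS].

**Theorem 1 (structure theorem).** *Let $\phi(z,w)$ be an RIF of bidegree $(m,n)$ with $m,n\ge1$. Let $\alpha\in\mathbb T$ be arbitrary, and put*
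$$V=\{\tau\in\mathbb T:\phi(\tau,\cdot)\equiv\alpha\}.$$
*Let $I\subset\mathbb R$ be any half-open interval of length $2\pi$.*

*(a) The set $V$ is finite. For $\tau\in V$, the function $\partial_z\phi(\tau,\cdot)$ is a nonzero constant. Write $c_\tau=1/|\partial_z\phi(\tau,\cdot)|$.*

*(b) There are real-analytic functions $g_1,\dots,g_n:\mathbb R\to\mathbb T$ such that*
$$\mathcal C_\alpha=(V\times\mathbb T)\cup\bigcup_{j=1}^n\{(e^{it},g_j(t)):t\in I\}.$$

*(c) Put $W_j(t)=1/|\partial_w\phi(e^{it},g_j(t))|$. For every $f\in C(\mathbb T^2)$,*
$$\int f\,d\sigma_\alpha=\sum_{j=1}^n\int_I f(e^{it},g_j(t))\,W_j(t)\,\frac{dt}{2\pi}+\sum_{\tau\in V}c_\tau\int_{\mathbb T}f(\tau,\eta)\,d\mu(\eta).$$

The value $\alpha$ is called *exceptional* if $\mathcal C_\alpha$ contains a line $\{\tau\}\times\mathbb T$ or $\mathbb T\times\{\tau\}$, and *generic* otherwise.

### Earlier proofs

Doubtsov [D] began the systematic study of these measures, and Bickel, Cima and Sola [BCS] treated bidegree $(m,1)$. I know of two proofs for general bidegree.

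The proof in [ABBCS] handles generic $\alpha$ by a short slicing argument. For exceptional $\alpha$ it needs four further steps:

1. a proof of (a) using homogeneous expansions of $p$ at its singularities, from [Kn] and [BKPS];
2. a uniform continuity lemma for the branches and weights as $\alpha$ varies;
3. a weak-$*$ approximation by generic parameters, with cutoffs and a theorem excluding atoms;
4. a separate computation of the mass on each line, by Carathéodory's theorem.

Analyticity of the branches at singularities is imported from [BPS2].

Calzi [C2, Theorem 2.3] gave a proof with no case distinction, valid on all bounded symmetric domains. He shows that $\sigma_\alpha$ is a constant multiple of $|\nabla\phi|^{-1}$ times Hausdorff measure on the level set. His proof uses disintegration and absolute continuity theorems from [C1], the dimension theory of real algebraic sets, and the coarea formula. It does not supply the constancy in (a) or the parametrization in (b).

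### What is new

The main contribution is the proof of Theorem 1 in Section 2, which uses none of steps 1–4 and none of Calzi's tools. It starts from the slicing idea of [ABBCS]. That argument stops at exceptional $\alpha$ because $(\alpha+\phi)/(\alpha-\phi)$ acquires poles on the circle $|z|=1$. We subtract these poles. Their coefficients are positive and holomorphic in $w$, hence constant, and the subtracted terms are exactly the line terms in (c). The singularities of $\phi$ never have to be analysed.

The remaining sections recover the other principal results of [ABBCS] and are not needed for Theorem 1. Section 3 gives the $d$-variable formula, without assuming that $\phi$ is inner or nonsingular. Section 4 gives a new proof of the contact order theorem, and shows that the weights are bounded for every $\alpha$. Section 5 records the unitarity criterion.

Beyond elementary function theory, Section 2 uses three textbook facts.

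* A finite measure on $\mathbb T^d$ is determined by its Poisson integral.
* Coprime polynomials in two variables have finitely many common zeros.
* *Puiseux's theorem.* Let $A(t,w)$ be a polynomial of degree $n$ in $w$, with coefficients holomorphic near $t_0$ and leading coefficient $A_n\not\equiv0$. Then there are $N\ge1$ and functions $G_j$, meromorphic near $0$, such that
$$A(t_0+s^N,w)=A_n(t_0+s^N)\prod_{j=1}^n(w-G_j(s)).$$

In Section 2, Puiseux's theorem serves only to label the branches. The argument is the classical one for Rellich's theorem on analytic eigenvalues [Ka, Chapter II]; compare [BPS2, BKPS]. The one-variable case of Lemma 2 is classical. Constancy statements like (a) are known for general Schur functions [AMY] and for their representing measures [LN]. We do not use those results.

## 2. Proof of Theorem 1

Write points of $\mathbb C^d$ as $(z,w)\in\mathbb C\times\mathbb C^{d-1}$. When $d=1$, the variable $w$ is absent.

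**Lemma 2 (partial fractions).** *Let $\phi=q/p\not\equiv\alpha$, where $p,q$ are coprime polynomials with $p\ne0$ and $|q|\le|p|$ on $\mathbb D^d$.*

*(i) The polynomial $p$ has no zeros on $\overline{\mathbb D}\times\mathbb D^{d-1}$.*

*(ii) The set $V=\{\tau\in\mathbb T:\phi(\tau,w)=\alpha\}$ is finite and independent of $w\in\mathbb D^{d-1}$.*

*(iii) For $\tau\in V$, the number $c_\tau=\alpha/(\tau\,\partial_z\phi(\tau,w))$ is finite, positive and independent of $w$. In particular $c_\tau=1/|\partial_z\phi(\tau,w)|$.*

*(iv) For $(z,w)\in\mathbb D^d$,*
$$u(z,w)=\int_{\mathbb T}P_z(\zeta)\,u(\zeta,w)\,d\mu(\zeta)+\sum_{\tau\in V}c_\tau P_z(\tau).\tag{1}$$

*Proof.* (i) Suppose $p(\tau,w_0)=0$ with $\tau\in\mathbb T$ and $w_0\in\mathbb D^{d-1}$. Hurwitz's theorem, applied to the zero-free functions $p(r\tau,\cdot)$ as $r\uparrow1$, gives $p(\tau,\cdot)\equiv0$. Since $|q|\le|p|$, also $q(\tau,\cdot)\equiv0$. Then $z-\tau$ divides both $p$ and $q$, a contradiction.

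(ii) For $\tau\in\mathbb T$, the function $\phi(\tau,\cdot)$ is holomorphic and bounded by $1$ on $\mathbb D^{d-1}$. By the maximum principle it equals $\alpha$ everywhere or nowhere, so $V$ does not depend on $w$. For the same reason $\phi$ omits $\alpha$ on $\mathbb D^d$. Now fix $w$. The rational function
$$H(z)=\frac{\alpha+\phi(z,w)}{\alpha-\phi(z,w)}$$
has nonnegative real part on $\mathbb D$, and $V$ is its set of poles in $\overline{\mathbb D}$. So $V$ is finite.

(iii) At a pole $\tau$ of order $k$, write $H(\tau(1-s))=as^{-k}(1+O(s))$ with $a\neq0$. As $s\to0$ along a ray $\arg s=\theta$ with $|\theta|<\pi/2$, the point $\tau(1-s)$ eventually lies in $\mathbb D$. Hence
$$\operatorname{Re}(ae^{-ik\theta})\ge0\qquad(|\theta|<\pi/2).$$
This forces $k=1$ and $a>0$. Expanding $\phi$ to first order gives $a=2\alpha/(\tau\,\partial_z\phi(\tau,w))=2c_\tau$. Thus $c_\tau$ is a holomorphic function of $w$ with positive values, so it is constant.

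(iv) By the same expansion, the rational function
$$H_0(z)=H(z)-\sum_{\tau\in V}c_\tau\,\frac{\tau+z}{\tau-z}$$
has no poles in $\overline{\mathbb D}$. Its real part is therefore the Poisson integral of its boundary values. The real part of $(\tau+z)/(\tau-z)$ equals $P_z(\tau)$ on $\mathbb D$ and vanishes on $\mathbb T\setminus\{\tau\}$. This gives (1). ∎

*Proof of Theorem 1.* Part (a) is Lemma 2(ii) and (iii).

**The measure.** Let $X\subset\mathbb T$ be the finite set consisting of $V$ and those $\zeta$ for which $p(\zeta,\cdot)$ and $q(\zeta,\cdot)$ have a common zero. For $\zeta\in\mathbb T\setminus X$, Lemma 2(i) shows that the one-variable function $\phi(\zeta,\cdot)$ itself satisfies the hypotheses of the lemma. This function is unimodular on $\mathbb T$, so its integral term in (1) vanishes, and
$$u(\zeta,w)=\sum_{\eta\in\mathbb T:\ \phi(\zeta,\eta)=\alpha}\frac{P_w(\eta)}{|\partial_w\phi(\zeta,\eta)|}.\tag{2}$$
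Substitute (2) into (1) and use $\int P_w\,d\mu=1$:
$$u(z,w)=\int_{\mathbb T}\ \sum_{\eta:\ \phi(\zeta,\eta)=\alpha}\frac{P_z(\zeta)P_w(\eta)}{|\partial_w\phi(\zeta,\eta)|}\,d\mu(\zeta)+\sum_{\tau\in V}c_\tau\int_{\mathbb T}P_z(\tau)P_w(\eta)\,d\mu(\eta).\tag{3}$$
The right side is the Poisson integral of a positive measure of mass $u(0,0)$. By uniqueness, that measure is $\sigma_\alpha$. It remains to label the points $\eta$ analytically.

**The branches.** Let $R=q-\alpha p$, and let $R_n(z)$ be its coefficient of $w^n$. If $\zeta\in V$, then $R(\zeta,\cdot)\equiv0$. If $\zeta\in\mathbb T\setminus V$, then $R(\zeta,\cdot)$ has no zeros in $\mathbb D$, by Lemma 2(i) and (ii). The symmetry $R=-\alpha\tilde R$ then shows that $|R_n(\zeta)|=|R(\zeta,0)|\ne0$, and that all $n$ roots of $R(\zeta,\cdot)$ lie on $\mathbb T$.

Apply Puiseux's theorem to $R(e^{it},w)$ at any $t_0\in\mathbb R$. Each root $G_j(s)$ is unimodular when $s^N$ is small, real and nonzero. So $G_j$ is holomorphic and nonzero at $0$, and
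$$G_j(s)=\exp\Big(i\sum_{k\ge0}h_ks^k\Big),$$
where the sum is real on the two rays $\arg s=0$ and $\arg s=\pi/N$. Thus $h_k$ and $h_ke^{i\pi k/N}$ are both real, so $h_k=0$ unless $N$ divides $k$. Each root is therefore analytic in $t=t_0+s^N$.

These local roots are unique up to order. They therefore continue along $\mathbb R$ to real-analytic functions $g_j:\mathbb R\to\mathbb T$ with
$$R(e^{it},w)=R_n(e^{it})\prod_{j=1}^n(w-g_j(t)).$$
For $e^{it}\notin X$, the $g_j(t)$ are exactly the points $\eta$ in (2), and they are distinct by Lemma 2(iii). So (3) gives (c).

Finally, the zero set $L$ of $R$ in $\mathbb T^2$ is the union displayed in (b). It is closed, has no isolated points, and contains the finitely many singularities. Any other point of $\mathbb T^2$ lies in $L$ exactly when $\phi=\alpha$ there. Hence $L=\mathcal C_\alpha$. ∎

**Example.** For $\phi=(2zw-z-w)/(2-z-w)$ and the exceptional value $\alpha=-1$, the expansion reads
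$$\frac{\alpha+\phi}{\alpha-\phi}=\frac12\,\frac{1+z}{1-z}+\frac12\,\frac{1+w}{1-w}.$$
So $\sigma_{-1}=\frac12\,\delta_1\otimes\mu+\frac12\,\mu\otimes\delta_1$.

## 3. All dimensions

Let $\mu_k$ be normalized Lebesgue measure on $\mathbb T^k$, where $\mathbb T^0$ is a point. For $1\le k\le d$ and $\xi\in\mathbb T^{k-1}$, put
$$\phi_\xi(\lambda)=\phi(\xi,\lambda,0,\dots,0),\qquad \nu_\xi=\sum_{\tau\in\mathbb T:\ \phi_\xi(\tau)=\alpha}\frac{\delta_\tau}{|\phi_\xi'(\tau)|}.$$
Here $\phi_\xi$ is read as a rational function of $\lambda$ in lowest terms.

**Theorem 3.** *Let $\phi=q/p:\mathbb D^d\to\mathbb D$ be rational, with $p$ zero-free on $\mathbb D^d$, and let $\alpha\in\mathbb T$. Then $\nu_\xi$ is defined for almost every $\xi$, and*
$$\sigma_\alpha=u\,\mu_d+\sum_{k=1}^d\int_{\mathbb T^{k-1}}\delta_\xi\otimes\nu_\xi\otimes\mu_{d-k}\ d\mu_{k-1}(\xi).\tag{4}$$

For inner $\phi$ the first term vanishes, and (4) is another description of the measure computed by Calzi [C2].

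*Proof.* The polynomial $\xi\mapsto p(\xi,0)\,(q-\alpha p)(\xi,0)$ is nonzero at the origin, hence nonzero almost everywhere on $\mathbb T^{k-1}$. Fix $\xi$ at which it is nonzero. By Hurwitz's theorem, $p(\xi,\cdot)$ has no zeros in $\mathbb D^{d-k+1}$. After cancelling common factors, Lemma 2 applies to $\phi(\xi,\cdot)$. Computing $V$ and $c_\tau$ at $w=0$, we obtain
$$u(\xi,z_k,w)=\int_{\mathbb T}P_{z_k}(\zeta)\,u(\xi,\zeta,w)\,d\mu(\zeta)+\int_{\mathbb T}P_{z_k}\,d\nu_\xi$$
for $z_k\in\mathbb D$ and $w\in\mathbb D^{d-k}$. Since Poisson kernels span a dense subspace of $C(\mathbb T)$, this identity also shows that $\nu_\xi$ depends measurably on $\xi$.

Start with $k=1$ and substitute the identities for $k=2,\dots,d$ in turn. All terms are nonnegative, so Tonelli's theorem shows that $u$ is the Poisson integral of the right side of (4). ∎

To recover [ABBCS, Theorem 3.5], let $\phi$ be an RIF with $n_d\ge1$ and with $p$ zero-free on $\overline{\mathbb D}^d$. For each $\xi\in\mathbb T^{d-1}$, reflection shows that $q(\xi,\cdot)$ has $n_d$ zeros in $\mathbb D$. So $\phi(\xi,\cdot)$ is a Blaschke product of degree $n_d$. Hence $|\phi(\cdot,0)|<1$ on $\mathbb T^{d-1}$, and by the maximum principle on $\overline{\mathbb D}^{d-1}$. Only the term $k=d$ of (4) survives:
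$$\int f\,d\sigma_\alpha=\int_{\mathbb T^{d-1}}\ \sum_{\eta:\ \phi(\xi,\eta)=\alpha}\frac{f(\xi,\eta)}{|\partial_{z_d}\phi(\xi,\eta)|}\,d\mu_{d-1}(\xi).$$
The $n_d$ roots $\eta$ are simple. By the implicit function theorem and continuation on $\mathbb R^{d-1}$, they are analytic functions of the angular coordinates of $\xi$.

## 4. The weights and contact order

Return to the setting of Theorem 1. We study the singularities with a given first coordinate, which after a rotation is $1$. The notation $A\asymp B$ means that $A/B$ stays between two positive constants.

Let $\mathbb F$ be the field of convergent Laurent series in fractional powers of $t$, viewed as functions of small $t>0$. It is closed under complex conjugation, and its bounded elements have limits as $t\downarrow0$. All limits taken below exist for this reason.

By Lemma 2(i), the coefficient $e^{imt}\,\overline{p(e^{it},0)}$ of $w^n$ in $q(e^{it},w)$ never vanishes. For small $t>0$ we have $e^{it}\notin X$, so $\phi(e^{it},\cdot)$ is a Blaschke product of degree $n$. By Puiseux's theorem its zeros $a_1(t),\dots,a_n(t)$ can be taken in $\mathbb F$. Hence
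$$1-|a_k(t)|\asymp t^{K_k}$$
for some $K_k\ge0$, the *contact order* of the zero $a_k$ (compare [BPS1]). The singularities $(1,\gamma)$ are given by the unimodular limits $\gamma=a_k(0)$.

A *matching* at a singularity $(1,\gamma)$ is a bijection
$$\pi:\{j:g_j(0)=\gamma\}\to\{k:a_k(0)=\gamma\}\quad\text{with}\quad g_j-a_{\pi(j)}=O(t^{K_{\pi(j)}}).$$

In [ABBCS, Definition 5.5], the contact order of the branch $g_j$ is $K_{\pi(j)}$, for a matching supplied by the factorization theorems of [BKPS]. Indeed, in their half-plane coordinates, a zero branch $y=-Q(x)-x^K\psi$, with $Q$ a real polynomial and $\operatorname{Im}\psi(0)>0$, is paired with a level branch $y=-Q(x)+O(x^K)$. This is a matching in our sense, because the Cayley transform is locally bi-Lipschitz and the zeros of $p$ and $q$ are reflections of each other. We prove the existence of matchings along with the estimate.

**Theorem 4.** *(a) For every $\alpha$, each $W_j$ extends to a bounded real-analytic function on $\mathbb R$.*

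*(b) For all but at most $n^2$ values of $\alpha$, there is a matching at each singularity $(1,\gamma)$, and every matching satisfies*
$$W_j(t)\asymp|t|^{K_{\pi(j)}}\qquad(t\to0).$$

Since there are finitely many singularities, (b) gives [ABBCS, Theorem 5.6]. Part (a) strengthens [ABBCS, Corollary 5.7], which excludes finitely many $\alpha$. The proof of (b) rescales the Blaschke product around each of its zeros, a device familiar from complex dynamics [Ki].

*Proof.* (a) By (2), $\sum_jW_j(t)=u(e^{it},0)$ for $e^{it}\notin X$. This equals $\operatorname{Re}H_0(e^{it})$, where $H_0$ is the pole-free function from Lemma 2 at $w=0$. So each $W_j$ is bounded. By Lemma 2(iii) in one variable,
$$W_j(t)=\frac{\alpha\,p(e^{it},g_j(t))}{g_j(t)\,\partial_wR(e^{it},g_j(t))}.$$
A bounded quotient of analytic functions of one variable is analytic.

(b) **Rescaling.** Put $a_0=0$. For $1\le k\le n$ and $0\le l\le n$, define
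$$b_k(w)=\frac{w-a_k}{1-\bar a_kw},\qquad e_{kl}=\lim_{t\downarrow0}b_k(a_l),\qquad E_k=\mathbb T\cap\{e_{k0},\dots,e_{kn}\}.$$
Since $e_{kk}=0$, we have $|E_k|\le n$. For $k,l\ge1$, write $k\sim l$ if $|e_{kl}|<1$. This says that the hyperbolic distance between $a_k$ and $a_l$ stays bounded, so it is an equivalence relation. Let $d_k$ be the size of the class of $k$.

The function $F_{k,t}=\phi(e^{it},b_k^{-1}(\cdot))$ is a Blaschke product with zeros $b_k(a_1),\dots,b_k(a_n)$. Its unimodular constant lies in $\mathbb F$, and so converges. A factor $(s-a)/(1-\bar as)$ whose zero tends to $\omega\in\mathbb T$ converges to the constant $-\omega$, locally uniformly off $\omega$. Hence $F_{k,t}$ converges, uniformly in a complex neighborhood of each point of $\mathbb T\setminus E_k$, to a Blaschke product $F_k$ of degree $d_k$.

Exclude the at most $n^2$ values $\alpha\in\bigcup_kF_k(E_k)$. Then $F_k=\alpha$ has $d_k$ distinct solutions in $\mathbb T\setminus E_k$. The solutions of $F_{k,t}=\alpha$ are the points $b_k(g_j)$. By Hurwitz's theorem, the set
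$$S_k=\{j:\ \lim_{t\downarrow0}b_k(g_j)\notin E_k\}$$
therefore has at least $d_k$ elements.

**Counting.** Möbius invariance of the Poisson kernel gives
$$\frac{P_{a_l}(g_j)}{P_{a_k}(g_j)}=\frac{1-|b_k(a_l)|^2}{|b_k(g_j)-b_k(a_l)|^2}\qquad(0\le l\le n).\tag{5}$$
If $j\in S_k$, the denominator on the right has a positive limit. So the ratio is bounded, and it tends to $0$ when $l\ge1$ and $l\not\sim k$. A ratio and its reciprocal cannot both tend to $0$. Hence $S_k\cap S_l=\emptyset$ whenever $k\not\sim l$.

The class sizes add up to $n$. So for any choice of class representatives $k$, the sets $S_k$ partition $\{1,\dots,n\}$ and $|S_k|=d_k$. Changing one representative shows that $S_k$ depends only on the class of $k$. We may therefore renumber the $g_j$ so that $k\in S_k$ for every $k$.

**The estimate.** The formula for the derivative of a Blaschke product on the circle, together with (5), gives
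$$\frac1{W_k}=\sum_{l=1}^nP_{a_l}(g_k)\asymp P_{a_k}(g_k)=\frac{1-|a_k|^2}{|g_k-a_k|^2}.\tag{6}$$
The case $l=0$ of (5) gives $1/P_{a_k}(g_k)\asymp1-|a_k|^2$. Therefore
$$W_k\asymp|g_k-a_k|\asymp1-|a_k|\asymp t^{K_k}\qquad(t\downarrow0).\tag{7}$$
By (a), $W_k\asymp|t|^{K_k}$ holds on both sides of $0$. Since $W_k\geq0$, this also shows that $K_k$ is an even integer.

**Matchings.** Let $(1,\gamma)$ be a singularity, say $\gamma=a_l(0)$. If $a_k(0)=\gamma$, then $g_k(0)=\gamma$ by (7). Conversely, suppose $g_k(0)=\gamma$. If $|a_k(0)|<1$, then $\lim b_k(g_k)=e_{kl}\in E_k$, contradicting $k\in S_k$. So $|a_k(0)|=1$, and (7) gives $a_k(0)=\gamma$. Thus the identity map is a matching.

Any other matching $\pi$ is a permutation of the same index set. By (6) and (7), there is $c>0$ with
$$t^{-K_j}\asymp1/W_j\ge P_{a_{\pi(j)}}(g_j)\ge c\,t^{-K_{\pi(j)}}.$$
So $K_j\ge K_{\pi(j)}$ for each $j$. Summing over $j$ forces equality in every term. ∎

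## 5. The Clark embedding

For completeness we deduce [ABBCS, Theorems 4.2 and 4.3]. The argument in this section is theirs.

Doubtsov's isometry $J_\alpha:H^2\ominus\phi H^2\to L^2(\sigma_\alpha)$ sends each reproducing kernel to a nonzero multiple of the corresponding Cauchy kernel [D]. A function is orthogonal to all Cauchy kernels exactly when it is orthogonal to all analytic monomials. So the range of $J_\alpha$ is the closure of the analytic polynomials.

**Corollary 5.** *In the setting of Theorem 1, $J_\alpha$ is unitary if and only if $\alpha$ is generic.*

*Proof.* If $\tau\in V$, then Theorem 1(c) gives, for every analytic polynomial $f$,
$$\int|\bar w-f|^2\,d\sigma_\alpha\ge c_\tau\int_{\mathbb T}|\bar\eta-f(\tau,\eta)|^2\,d\mu(\eta)\ge c_\tau.$$
So $J_\alpha$ is not onto. A horizontal line is handled by exchanging the variables.

If $\alpha$ is generic, then $R(z,0)\ne0$ on $\overline{\mathbb D}$ by Lemma 2. Write $R(z,w)=R(z,0)+wA(z,w)$. On the support of $\sigma_\alpha$ we have $R=0$, so $\bar w=-A(z,w)/R(z,0)$ there. This function is a uniform limit of analytic polynomials. The same argument applies to $\bar z$. Hence the range of $J_\alpha$ contains all trigonometric polynomials, and equals $L^2(\sigma_\alpha)$. ∎

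## References

[ABBCS] J. T. Anderson, L. Bergqvist, K. Bickel, J. A. Cima, A. A. Sola, *Clark measures for rational inner functions II: general bidegrees and higher dimensions*, arXiv:2303.11248.

[AMY] J. Agler, J. E. McCarthy, N. J. Young, *Facial behaviour of analytic functions on the bidisk*, arXiv:1003.3400.

[BCS] K. Bickel, J. A. Cima, A. A. Sola, *Clark measures for rational inner functions*, arXiv:2101.00508.

[BKPS] K. Bickel, G. Knese, J. E. Pascoe, A. Sola, *Local theory of stable polynomials and bounded rational functions of several variables*, arXiv:2109.07507.

[BPS1] K. Bickel, J. E. Pascoe, A. Sola, *Derivatives of rational inner functions: geometry of singularities and integrability at the boundary*, arXiv:1703.04198.

[BPS2] K. Bickel, J. E. Pascoe, A. Sola, *Level curve portraits of rational inner functions*, arXiv:1803.04666.

[C1] M. Calzi, *Clark measures on bounded symmetric domains*, arXiv:2403.05429.

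[C2] M. Calzi, *Clark measures associated with rational inner functions on bounded symmetric domains*, arXiv:2410.20985.

[D] E. Doubtsov, *Clark measures on the torus*, arXiv:1909.01944.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[Ki] J. Kiwi, *Rescaling limits of complex rational maps*, Duke Math. J. 164 (2015).

[Kn] G. Knese, *Integrability and regularity of rational functions*, Proc. London Math. Soc. 111 (2015).

[LN] A. Luger, M. Nedic, *Geometric properties of measures related to holomorphic functions having positive imaginary or real part*, arXiv:1812.00627.
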